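\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A counting proof of a Wegner estimate]
{A counting proof of the Wegner estimate for \\ sign-changing single site potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random Schr\"odinger operators on $\ell^2(\ZZ^d)$ and $L^2(\RR^d)$ whose single
site potential may change sign. For potentials of generalised step function form, Veseli\'c
proved a Wegner estimate which is linear in both volume and energy. We give a short,
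self-contained proof of this theorem, including its explicit constant. It rests on the
variational principle and the Poincar\'e inequality, and uses neither the spectral averaging
theorem nor Toeplitz or circulant matrices. All it requires of the bounded, compactly supported
single site potential is that the sum of its translates has one sign and stays away from zero.
\end{abstract}

\maketitle

\section{Model and results}

Let $X^d$ stand for $\RR^d$ or $\ZZ^d$, and let $\Delta$ be the corresponding Laplacian.
On $L^2(X^d)$ we consider the random operator
\[
H_\omega=-\Delta+V_{\mathrm{per}}+V_\omega,
\qquad V_\omega(x)=\sum_{k\in\ZZ^d}\omega_k\,u(x-k),
\]
known as the \textit{alloy type model} in the continuum and as the \textit{Anderson model} on
the lattice. The background $V_{\mathrm{per}}$ is bounded and periodic, and the single site
potential $u\colon X^d\to\RR$ is bounded with compact support. The coupling constants
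$\omega_k$ are independent and share a compactly supported density $f$, whose total variation
$\|f\|_{BV}$ over $\RR$ is finite. We take $\omega\in\Omega:=(\supp f)^{\ZZ^d}$ and set
$V_\infty:=\sup_{x,\omega}|V_{\mathrm{per}}(x)+V_\omega(x)|$.

The \textit{cell} at $j\in\ZZ^d$ is the set $(j+[-\frac12,\frac12]^d)\cap X^d$. We write
$\chi_j$ for its indicator function and put $\chi:=\chi_0$. The box
$\Lambda_l:=[-l-\frac12,l+\frac12]^d\cap X^d$ consists of the cells at the $(2l+1)^d$ points of
$Q_l:=\Lambda_l\cap\ZZ^d$. Let $H_\omega^l$ be the restriction of $H_\omega$ to $\Lambda_l$ with
non-random selfadjoint boundary conditions. In the continuum these are assumed, as usual, to
allow Neumann bracketing: every $\psi$ in the operator domain lies in $W^{1,2}(\Lambda_l)$ and
satisfies
\begin{equation}\label{e:bc}
\|\nabla\psi\|^2\le\langle\psi,-\Delta\psi\rangle .
\end{equation}
Dirichlet, Neumann and periodic conditions qualify; see also Remark~\ref{r:final}.
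Then $H_\omega^l$ is bounded below and has compact resolvent. The number of its eigenvalues not
exceeding $E$, counted with multiplicity, is denoted by $N_\omega^l(E)$.

A \textit{Wegner estimate} \cite{Wegner-81} bounds the expected increments of $N_\omega^l$.
Such bounds enter proofs of localisation. If they are linear in the volume, they also pass to
the \textit{integrated density of states}, the limit of $(2l+1)^{-d}\,\EE\{N_\omega^l\}$.
\smallskip

Following \cite{Veselic-10a}, we say that $u$ has \textit{generalised step function form} if
\[
u(x)=\sum_{k\in\ZZ^d}\alpha_k\,v(x-k),
\]
where $v$ is bounded and compactly supported, $v\ge\kappa\chi$ for some $\kappa>0$, and
$\alpha\colon\ZZ^d\to\RR$ is a finitely supported sequence whose Fourier transform
$\hat\alpha(\theta)=\sum_k\alpha_k e^{-ik\cdot\theta}$ has no real zero.
In this case $\sum_k u(x-k)=\hat\alpha(0)\sum_k v(x-k)$ and $\sum_k v(x-k)\ge\kappa$.
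Hence there is a real number $\gamma$, namely $\gamma=2/(\kappa\hat\alpha(0))$, such that
\begin{equation}\label{e:cover}
\gamma\sum_{k\in\ZZ^d}u(x-k)\ge 2\qquad\text{for all }x\in X^d .
\end{equation}
To state the result, define the continuous function
\[
C(E):=1\quad\text{if }X=\ZZ,\qquad\quad
C(E):=e^{E+V_\infty}\sum_{p\in\NN_0^d}e^{-\pi^2|p|^2/2}\quad\text{if }X=\RR ,
\]
where $|\cdot|$ is the Euclidean norm.

\begin{thm}\label{t:main}
Suppose that $u$ has generalised step function form or, more generally, satisfies
\eqref{e:cover} for some $\gamma\in\RR$. Then there is a constant $\tau$, depending only on
$u$, such that
\begin{equation}\label{e:wegner}
\EE\{N_\omega^l(E_2)-N_\omega^l(E_1)\}\le \tau\,\|f\|_{BV}\,C(E)\,(2l+1)^d\,|E_2-E_1|
\end{equation}
for all $E_1,E_2\le E$ and all $l\in\NN$. For $u$ of generalised step function form one may
take $\tau=\|B\|_1/\kappa$, where $B$ is the inverse of the Laurent matrix
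$(\alpha_{j-k})_{j,k\in\ZZ^d}$ and $\|B\|_1$ is its column sum norm.
\end{thm}

In particular, the integrated density of states is locally Lipschitz continuous.
For generalised step functions this is Theorem~1 of Veseli\'c \cite{Veselic-10a}, together with
the constant given there (up to a misprinted sign in the exponent in the preprint).
Condition \eqref{e:cover} is strictly weaker than the hypothesis of that theorem. It involves
$\hat\alpha$ only at $\theta=0$, so that it admits $\alpha=(1,-1,1)$ in $d=1$, for example,
and it does not presuppose a step function structure.
\smallskip

We now compare with the existing proofs. For generalised step functions the estimate was
obtained in \cite{Veselic-02} when one coefficient of $\alpha$ dominates and $f\in W^{1,1}$,
in \cite{KostrykinV-06} for $d\le2$, and in \cite{Veselic-10a} for all $d$. The last proof
imports from \cite{CombesH-94} a trace estimate and the spectral averaging theorem. It then
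passes to new, dependent random variables by means of circulant matrices, controls the inverse
matrices with Wiener's $1/f$ theorem, and ends with a smooth approximation of $f$.
The shortest route to the full theorem that we can assemble from the literature is to insert
the columns of $B$, or the weights of Proposition~\ref{p:weight} below, into the abstract
Wegner estimate \cite[Theorem~3.1]{KostrykinV-06}. This avoids circulant matrices, but the
trace estimate, the spectral averaging theorem, the change of variables and the approximation
all remain. The proof below dispenses with these four steps as well.

Other methods have a different scope. On the lattice, \cite{Veselic-10b} gives a short proof of
a linear bound whenever $\sum_k u(k)\ne0$. Its constant contains the rank of the multiplication
operator $u$, which is infinite in the continuum. The paper \cite{LeonhardtPTV-15} allows
$\hat\alpha(0)=0$, at the price of a bound at least quadratic in the volume. The vector field
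method of \cite{Klopp-95,HislopK-02} applies to very general $u$, but only in restricted
energy regions.
\smallskip

Our argument trades the energy increment $E_2-E_1$ for a sum of \emph{non-random} finite rank
perturbations, one per cell. The expected number of eigenvalues which one of them pushes below
$E_1$ is then bounded directly by a multiple of its trace. This arrangement is our
contribution; the individual devices have the following sources.
Averaging along a direction $t$ in the space of coupling constants, at the cost
$\|t\|_1\|f\|_{BV}$, is due to \cite{KostrykinV-06}.
Exponential weights were used to produce positive potentials in the appendix of
\cite{ElgartTV-11} and, for Gaussian fields, in \cite{Veselic-11}.
The reduction to finitely many Neumann modes per cell appears, as a trace estimate, in
\cite[\S2]{CombesH-20}.
Conjugating with the inverse square root of a potential is a form of the Birman--Schwinger
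principle; for its use in the alloy type model see \cite{DietleinE-21}.
Finally, \eqref{e:fan} below is Ky Fan's principle \cite{Fan-49}, and \eqref{e:G} is an
elementary case of Krein's $L^1$-bound on the spectral shift function. The link between that
function and spectral averaging is well known, see e.g.\ \cite[\S3]{CombesH-20}.

\section{Proof of Theorem \ref{t:main}}

\begin{rem}[Counting]
Call an operator $A$ \emph{admissible} if it is selfadjoint, bounded below, and has compact
resolvent. Bounded selfadjoint perturbations preserve this property. We write $n(A)$ for the
number of eigenvalues of $A$ in $]-\infty,0]$, so that $N_\omega^l(E)=n(H_\omega^l-E)$.
By the variational principle,
\begin{equation}\label{e:count}
n(A)=\max\{\dim L\mid L\subset\mathcal D(A)\text{ is a subspace on which }
\langle\psi,A\psi\rangle\le0\}.
\end{equation}
In particular, $n(A-K)\ge n(A)$ for bounded $K\ge0$.
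\end{rem}

We use three mutually independent propositions. The first one is the only place where
probability enters.

\begin{prp}\label{p:average}
Let $A$ be admissible, let $(u_k)_{k\in J}$ be finitely many bounded selfadjoint operators, and
set $A_\omega:=A+\sum_{k\in J}\omega_ku_k$, where the $\omega_k$ are independent with density
$f$. Suppose that $t\in\RR^J$ satisfies $W:=\sum_{k\in J}t_ku_k\ge c$ for some $c>0$. Then, for
every finite rank operator $K\ge0$,
\[
\EE\{n(A_\omega-K)-n(A_\omega)\}\le\tfrac12\,\|t\|_1\,\|f\|_{BV}\,\Tr(W^{-1}K).
\]
\end{prp}

The number $c$ does not appear in the bound, so $W$ may be very small away from the region where
$K$ acts. This leaves room to choose $t$ summable over all of $\ZZ^d$.

\begin{prp}\label{p:weight}
If \eqref{e:cover} holds, there is a real sequence $t\in\ell^1(\ZZ^d)$ such that
$w:=\sum_kt_k\,u(\cdot-k)$ satisfies
\begin{equation}\label{e:w}
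w\ge\chi\qquad\text{and}\qquad\inf_{\Lambda}w>0\ \text{ for every bounded }\Lambda\subset X^d.
\end{equation}
\end{prp}

The third proposition supplies the finite rank operators. It is trivial on the lattice.

\begin{prp}\label{p:modes}
Given $E\in\RR$ and $l\in\NN$, there are non-random orthogonal projections $\Pi_j\le\chi_j$,
$j\in Q_l$, each of rank at most $C(E)$, such that
\[
\|\psi\|^2\le2\sum_{j\in Q_l}\langle\psi,\Pi_j\psi\rangle
\]
for all $\omega\in\Omega$ and all $\psi$ in the spectral subspace of $H_\omega^l$ for
$]-\infty,E]$.
\end{prp}

We prove the propositions in turn and then combine them.

\begin{proof}[Proof of Proposition \ref{p:average}]
We may assume $W=1$. Indeed, put $T:=W^{-1/2}$ and replace $A$, $u_k$, $K$ by $TAT$, $Tu_kT$,
$TKT$. By \eqref{e:count} neither counting function changes, and $\Tr(TKT)=\Tr(W^{-1}K)$.
The operator $TAT$, with domain $T^{-1}\mathcal D(A)$, is admissible, because for large $s$ the
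operator $TAT+s$ has the positive compact inverse $T^{-1}(A+sW)^{-1}T^{-1}$.
After this reduction,
\begin{equation}\label{e:shift}
A_{\omega-st}=A_\omega-s\qquad\text{for all }\omega\in\RR^J,\ s\in\RR .
\end{equation}

For an admissible operator $M$ with eigenvalues $\lambda_i$ and orthonormal eigenbasis $(e_i)$,
let $S(M):=\sum_i\max(-\lambda_i,0)$. Then
\begin{equation}\label{e:fan}
S(M)=\max_P\Tr(-MP),
\end{equation}
where $P$ runs over the finite rank orthogonal projections with range in $\mathcal D(M)$.
This is immediate from $\Tr(MP)=\sum_i\lambda_i\|Pe_i\|^2$. Since $0\le\Tr(KP)\le\Tr K$, it
follows that
\begin{equation}\label{e:G}
0\le G(\omega):=S(A_\omega-K)-S(A_\omega)\le\Tr K\qquad\text{for all }\omega\in\RR^J .
\end{equation}
Considering one eigenvalue at a time, we see that $S(M-s)-S(M)=\int_0^sn(M-r)\,dr$ for $s>0$.
Together with \eqref{e:shift} this gives
\begin{equation}\label{e:quotient}
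\frac{G(\omega-st)-G(\omega)}{s}
=\frac1s\int_0^s\big(n(A_\omega-K-r)-n(A_\omega-r)\big)\,dr .
\end{equation}
The integrand is non-negative and right-continuous in $r$. So the quotient \eqref{e:quotient}
is non-negative and tends to $n(A_\omega-K)-n(A_\omega)$ as $s\downarrow0$. All these functions
of $\omega$ are measurable, since the eigenvalues are continuous in $\omega$.

It remains to average \eqref{e:quotient} against the density
$F(\omega):=\prod_{k\in J}f(\omega_k)$. A function of bounded variation obeys
$\|f(\cdot+h)-f\|_{L^1}\le|h|\,\|f\|_{BV}$. Shifting the coordinates one after another, we get
$\|F(\cdot+st)-F\|_{L^1}\le s\,\|t\|_1\|f\|_{BV}$. As $F(\cdot+st)-F$ has integral zero,
\eqref{e:G} yields
\begin{align*}
\EE\{G(\omega-st)-G(\omega)\}
&=\int_{\RR^J}\big(G(\omega)-\tfrac12\Tr K\big)\big(F(\omega+st)-F(\omega)\big)\,d\omega\\
&\le\tfrac s2\,\|t\|_1\,\|f\|_{BV}\,\Tr K .
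\end{align*}
Divide by $s$, let $s\downarrow0$, and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:weight}]
Choose $R$ so that $u(x-k)=0$ whenever $x$ lies in the cell at $m$ and $|k-m|>R$.
Let $D:=\sup_x\sum_k|\gamma\,u(x-k)|<\infty$, pick $b>0$ with $(e^{bR}-1)D\le1$, and set
$t_k:=\gamma\,e^{-b|k|}$. If $|k-m|\le R$, then $|e^{b(|m|-|k|)}-1|\le e^{bR}-1$.
For $x$ in the cell at $m$ we therefore obtain from \eqref{e:cover}
\[
e^{b|m|}\,w(x)=\sum_ke^{b(|m|-|k|)}\,\gamma\,u(x-k)\ge2-(e^{bR}-1)D\ge1 .
\]
This implies \eqref{e:w}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:modes}]
On the lattice take $\Pi_j:=\chi_j$. In the continuum set $\lambda:=E+V_\infty$. By \eqref{e:bc}
the functions $\psi$ in question satisfy $\|\nabla\psi\|^2\le\lambda\|\psi\|^2$.
If $\lambda<0$, they vanish and $\Pi_j:=0$ will do, so let $\lambda\ge0$.

The Neumann Laplacian of the cell at $j$ has an orthonormal eigenbasis
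$(\phi_{j,p})_{p\in\NN_0^d}$ of products of cosines, with eigenvalues $\pi^2|p|^2$.
Let $\Pi_j$ project onto the span of those $\phi_{j,p}$, extended by zero, for which
$\pi^2|p|^2\le2\lambda$. Then $\rank\Pi_j\le\sum_pe^{\lambda-\pi^2|p|^2/2}=C(E)$.
If $\mu>2\lambda$ denotes the smallest eigenvalue left out, then
\[
\mu\Big(\|\psi\|^2-\sum_{j\in Q_l}\langle\psi,\Pi_j\psi\rangle\Big)
\le\sum_{j\in Q_l}\sum_{p\in\NN_0^d}\pi^2|p|^2\,|\langle\phi_{j,p},\psi\rangle|^2
=\|\nabla\psi\|^2\le\frac\mu2\,\|\psi\|^2 ,
\]
which is the claim.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:main}]
We may assume $\eps:=E_2-E_1>0$. Let $t\in\ell^1(\ZZ^d)$ be any real sequence for which
\eqref{e:w} holds; Proposition~\ref{p:weight} provides one. Put $K_j:=2\eps\,\Pi_j$.
By Proposition~\ref{p:modes}, every $\psi$ in the spectral subspace of $H_\omega^l$ for
$]-\infty,E_2]$ satisfies
\[
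\langle\psi,(H_\omega^l-E_1)\psi\rangle\le\eps\,\|\psi\|^2
\le\sum_{j\in Q_l}\langle\psi,K_j\psi\rangle .
\]
Hence $N_\omega^l(E_2)\le n(H_\omega^l-E_1-\sum_jK_j)$ by \eqref{e:count}. Order $Q_l$
arbitrarily and set $A_\omega^j:=H_\omega^l-E_1-\sum_{i<j}K_i$. Telescoping gives
\begin{equation}\label{e:telescope}
N_\omega^l(E_2)-N_\omega^l(E_1)\le\sum_{j\in Q_l}\big(n(A_\omega^j-K_j)-n(A_\omega^j)\big).
\end{equation}

Since the $K_i$ are non-random, $A_\omega^j$ has the form required in
Proposition~\ref{p:average}. Here $u_k$ is multiplication by $u(\cdot-k)$ on $\Lambda_l$, and $J$
is the finite set of those $k$ for which $u_k\neq0$. We apply that proposition with the
coefficients $(t_{k-j})_{k\in J}$. Then $W$ is multiplication by $w(\cdot-j)$. By \eqref{e:w}
this function has a positive lower bound on $\Lambda_l$, and it is at least $1$ on the cell at
$j$. Thus $\Tr(W^{-1}K_j)\le2\eps\rank\Pi_j\le2\eps\,C(E)$, and each of the $(2l+1)^d$ terms in
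\eqref{e:telescope} has expectation at most $\|t\|_1\|f\|_{BV}\,C(E)\,\eps$.
This proves \eqref{e:wegner} with $\tau=\|t\|_1$.

For the explicit constant, write $B=(\beta_{j-k})_{j,k\in\ZZ^d}$. The real numbers $\beta_k$ are
the Fourier coefficients of the smooth function $1/\hat\alpha$, so
$\|B\|_1=\|\beta\|_1<\infty$. Moreover $\sum_k\beta_k\,u(\cdot-k)=v\ge\kappa\chi$.
Hence, for every $\delta>0$, property \eqref{e:w} persists when $t$ is replaced by
$\beta/\kappa+\delta t$. Letting $\delta\downarrow0$ gives \eqref{e:wegner} with
$\tau=\|B\|_1/\kappa$.
\end{proof}

\begin{rem}\label{r:final}
In the continuum $C(E)$ served only as a bound for $\rank\Pi_j$. It can therefore be replaced
by $(1+\sqrt{2\max(\lambda,0)}/\pi)^d$, which grows like $E^{d/2}$. The boundary conditions
entered the estimate only through the value of $\lambda$. If \eqref{e:bc} is weakened to
$\|\nabla\psi\|^2\le a\langle\psi,-\Delta\psi\rangle+a'\|\psi\|^2$ with $a,a'>0$ independent of
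$l$, as for Robin conditions of either sign, the same proof applies with
$\lambda=a(E+V_\infty)+a'$ in place of $E+V_\infty$.
\end{rem}

\end{document}
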